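\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Expect}{\mathsf{E}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Inf}{\mathsf{Inf}}

\title{An Elementary Proof of Completeness for\\ $\omega$-Regular Supermartingale Certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the absorbing-region decomposition of Abate, Giacobbe, Ichtchenko and Roy. Their theorem reduces reactivity properties of Markov chains on general state spaces to safety and almost-sure termination, exactly in the almost-sure case and up to any $\varepsilon>0$ in the quantitative case. The original argument rests on martingale convergence, through Orey's theorem and L\'evy's zero--one law. Ours needs only the Markov property and countable additivity. Soundness is one contraction inequality, and both completeness statements come from one construction. We also prove directly that the two resulting supermartingale proof rules are sound and complete, replacing the imported completeness theorems for termination by an explicit series. This part holds on every measurable state space, whereas the original assumes countability.
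\end{abstract}

\section{Introduction}

A supermartingale certificate establishes a property of the infinite trajectories of a Markov chain through inequalities about a single transition. A proof rule built on such certificates is complete if a certificate exists whenever the property holds. For $\omega$-regular properties it is enough to treat reactivity, a finite conjunction of requirements of the form ``if $A$ is visited infinitely often, then so is $B$''.

Abate, Giacobbe, Ichtchenko and Roy~\cite{AGIR26} obtained complete scalar-valued certificates for reactivity. Their main theorem decomposes the property using an invariant $I$ and, for each pair $(A,B)$, an absorbing region $J$. From $J$, the probability of reaching $A$ must be bounded away from one. From $I$, the chain must almost surely reach $B$, reach $J$, or leave $I$. The probability of remaining in $I$ is then a lower bound on the probability of acceptance. This bound can be made arbitrarily tight, and exact when acceptance is almost sure.

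Their proof studies the limits of random probabilities along a trajectory. Soundness uses Orey's theorem and the almost-sure convergence of return probabilities, and the latter is used again to obtain the absorbing regions. The quantitative invariant comes from a characterisation of shift-invariant events~\cite{AGR25} that depends on L\'evy's zero--one law. The almost-sure invariant is a separate construction, justified by L\'evy's law and an induction over time. Finally, the certificates come from existing soundness and completeness theorems for termination~\cite{MMKK18,MS25}.

We avoid these limits by bounding the probability of a bad event uniformly over all initial states. The relevant events are closed under taking suffixes, so such a bound can be applied again when the chain enters a region. For soundness, this shows that the supremum $M$ of the probabilities satisfies $M\le cM$ with $c<1$. For completeness, the definitions of $J$ and $I$ supply the uniform bounds $1/2$ and $1-\varepsilon$ on two probabilities of staying in a region forever, and a classical two-line argument turns each bound into zero.

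We make two contributions. Section~\ref{sec:decomp} proves the decomposition theorem in full \cite[Theorems 3.7, 3.12 and 3.14]{AGIR26}, from the two short lemmas of Section~\ref{sec:chains}. Section~\ref{sec:cert} proves soundness and completeness of both proof rules \cite[Theorems 4.4--4.6 and 4.8--4.10]{AGIR26}, without assuming countability. Beyond basic integration, we take for granted only the existence of the chain and its Markov property.

\section{Markov Chains and Suffix-Closed Events}\label{sec:chains}

Fix a measurable space $(S,\Sigma)$, a transition probability kernel $P$ and an initial distribution $\mu$. Members of $\Sigma$ are called regions, and all functions on $S$ are understood to be measurable. Events are measurable subsets of $S^\omega$. We write $\Phi_n$ for the state at time $n$ and $\theta$ for the shift that removes the first state of a trajectory. The law of the chain with initial distribution $\xi$ is $\Prob_\xi$, with expectation $\Expect_\xi$, and $\Prob_s$ abbreviates $\Prob_{\delta_s}$. The hitting and return times of a region $X$ are
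\[
\tau_X=\inf\{n\ge0:\Phi_n\in X\},\qquad \sigma_X=\inf\{n\ge1:\Phi_n\in X\}.
\]
A supremum over the empty set is $0$.

For every random variable $H\ge0$ the function $s\mapsto\Expect_s[H]$ is measurable. The Markov property \cite[Chapter 3]{MT09} says that, for every event $G$ determined by $\Phi_0,\dots,\Phi_n$,
\begin{equation}\label{eq:markov}
\Expect_\xi[\mathbf 1_G\cdot (H\circ\theta^n)]=\Expect_\xi\big[\mathbf 1_G\cdot\Expect_{\Phi_n}[H]\big].
\end{equation}
Call an event $E$ \emph{null} if $\Prob_s(E)=0$ for every $s\in S$. In that case \eqref{eq:markov} gives $\Prob_\xi(\theta^{-n}E)=0$ for all $n$ and $\xi$. Hence, \emph{under any initial distribution, almost no trajectory has a suffix in a given null event}.

\begin{definition}[Reactivity]
Let $\Inf(X)$ be the event that $\Phi_n\in X$ for infinitely many $n$, and let $\Fin(X)$ be its complement. The reactivity property of the Streett pairs $(A_1,B_1),\dots,(A_k,B_k)\in\Sigma^2$ is
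\[
L=\bigcap_{i=1}^k\big(\Fin(A_i)\cup\Inf(B_i)\big).
\]
\end{definition}

We fix these pairs and $L$ throughout. Every $\omega$-regular property takes this form on the product of the chain with a deterministic Streett automaton~\cite{Safra88}.

An event is \emph{suffix-closed} if it contains every suffix of each of its trajectories. The events $X^\omega$, $\Fin(X)$ and $\Inf(X)$ are suffix-closed. So are their finite unions and intersections, including $L$.

\begin{lemma}[Restart]\label{lem:restart}
For every suffix-closed event $E$, region $X$ and initial distribution $\xi$,
\[
\Prob_\xi(E\cap\{\tau_X<\infty\})\le\Prob_\xi(\tau_X<\infty)\cdot\sup_{s\in X}\Prob_s(E).
\]
\end{lemma}
\begin{proof}
Since $E\subseteq\theta^{-n}E$, applying \eqref{eq:markov} to $G=\{\tau_X=n\}$ and $H=\mathbf 1_E$ gives $\Prob_\xi(E\cap G)\le\Prob_\xi(G)\sup_{s\in X}\Prob_s(E)$. Sum over $n$.
\end{proof}

The second lemma is the classical zero--one law for termination (cf.~\cite{HSP83,MM05}).

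\begin{lemma}[Escape]\label{lem:escape}
If $X$ is a region with $c=\sup_{s\in X}\Prob_s(X^\omega)<1$, then $X^\omega$ is null.
\end{lemma}
\begin{proof}
By \eqref{eq:markov}, $\Prob_s(X^\omega)\le c\,\Prob_s(\Phi_0,\dots,\Phi_n\in X)$ for all $s$ and $n$. Letting $n\to\infty$ gives $\Prob_s(X^\omega)\le c\,\Prob_s(X^\omega)$, so $\Prob_s(X^\omega)=0$.
\end{proof}

\section{Absorbing-Region Decomposition without Martingale Convergence}\label{sec:decomp}

We state the obligations of~\cite{AGIR26}, then prove that they are sound and that they can always be met.

\begin{definition}[Absorbing-Region Decomposition]
A \emph{decomposition} consists of a region $I$ and regions $J_i\subseteq I\setminus A_i$ such that, for $i=1,\dots,k$,
\begin{align}
&\sup_{s\in J_i}\Prob_s(\sigma_{A_i}<\infty)<1,\label{eq:absorb}\\
&\Prob_s(\sigma_{B_i\cup J_i\cup I^{\mathsf c}}<\infty)=1\quad\text{for all }s\in I.\label{eq:term}
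\end{align}
\end{definition}

Write $C_i=I\setminus(B_i\cup J_i)$. The event excluded by \eqref{eq:term} is $\theta^{-1}C_i^\omega$. It contains $C_i^\omega$, and it is null if $C_i^\omega$ is. As $\Prob_s(C_i^\omega)=0$ for $s\notin I$, \emph{condition \eqref{eq:term} says exactly that $C_i^\omega$ is null}. When arguing about a single pair, we drop the index $i$.

\begin{theorem}[Soundness]\label{thm:sound}
Every decomposition satisfies $\Prob_\mu(L)\ge\Prob_\mu(I^\omega)$.
\end{theorem}
\begin{proof}
Fix a pair, and consider the suffix-closed event
\[
D=(I\setminus B)^\omega\cap\Inf(A),\qquad\text{with}\qquad M=\sup_{s\in S}\Prob_s(D).
\]
A trajectory in $D$ hits $J$ unless it lies in the null event $C^\omega$, and it always hits $A$. Applying Lemma~\ref{lem:restart} at $J$ and then at $A$ therefore gives
\[
M\;\le\;\sup_{s\in J}\Prob_s(D)\;\le\; M\cdot\sup_{s\in J}\Prob_s(\tau_A<\infty).
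\]
The last supremum is less than $1$ by \eqref{eq:absorb}, since $J\cap A=\emptyset$. Hence $M=0$, that is, $D$ is null. Every trajectory in $I^\omega$ that violates the pair has a suffix in $D$. A union over the $k$ pairs gives $\Prob_\mu(I^\omega\setminus L)=0$.
\end{proof}

For completeness we use the level sets that appear in the quantitative arguments of~\cite{AGR25,AGIR26}. There the level of $I$ is obtained by a limit that depends on $\mu$. Here it is $\varepsilon$ itself, and the same regions serve in the almost-sure case.

\begin{theorem}[$\varepsilon$-Completeness and Almost-Sure Completeness]\label{thm:complete}
For every $0<\varepsilon<1$, the regions
\[
I=\{s:\Prob_s(L)\ge\varepsilon\},\qquad
J_i=\{s\in I\setminus A_i:\Prob_s(\sigma_{A_i}<\infty)\le\tfrac12\}
\]
form a decomposition, and
\begin{equation}\label{eq:gap}
\Prob_\mu(L)\le\Prob_\mu(I^\omega)+\varepsilon\,\big(1-\Prob_\mu(I^\omega)\big).
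\end{equation}
In particular $\Prob_\mu(I^\omega)\ge\Prob_\mu(L)-\varepsilon$, and if $\Prob_\mu(L)=1$ then $\Prob_\mu(I^\omega)=1$.
\end{theorem}
\begin{proof}
Condition \eqref{eq:absorb} holds by definition. For \eqref{eq:term}, fix a pair. A state of $C\setminus A$ lies in $I\setminus A$ but not in $J$, so from it the chain reaches $A$ with probability greater than $1/2$. By Lemma~\ref{lem:escape}, $(C\setminus A)^\omega$ is null.

A trajectory in $C^\omega\cap L$ never visits $B$, so it visits $A$ finitely often and has a suffix in $(C\setminus A)^\omega$. Thus $C^\omega\cap L$ is null, and
\[
\Prob_s(C^\omega)\le1-\Prob_s(L)\le1-\varepsilon\qquad\text{for all }s\in C.
\]
By Lemma~\ref{lem:escape} again, $C^\omega$ is null, which is \eqref{eq:term}.

Finally, Lemma~\ref{lem:restart} with $E=L$ and $X=I^{\mathsf c}$ gives $\Prob_\mu(L\setminus I^\omega)\le\varepsilon(1-\Prob_\mu(I^\omega))$, and \eqref{eq:gap} follows. Its right-hand side is at most $\Prob_\mu(I^\omega)+\varepsilon$, and is less than $1$ unless $\Prob_\mu(I^\omega)=1$.
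\end{proof}

This completes the proof of the decomposition theorem.

\begin{example}[The Gambler's Ruin, cf.~\cite{AGR25}]\label{ex:ruin}
Consider the walk on $\Nat$ that starts at $1$, is absorbed at $0$, and otherwise moves up with probability $2/3$ and down with probability $1/3$. The pair $(\Nat\setminus\{0\},\emptyset)$ expresses ruin, and $\Prob_s(L)=2^{-s}$. For $\varepsilon=2^{-m}$, Theorem~\ref{thm:complete} gives $I=\{0,\dots,m\}$ and $J=\{0\}$. The resulting bound $\Prob_1(I^\omega)=(2^m-1)/(2^{m+1}-1)$ tends to $\Prob_1(L)=1/2$. For $\varepsilon=0$ we would have $I=\Nat$; the second use of Lemma~\ref{lem:escape} is then unavailable, and \eqref{eq:term} fails.
\end{example}

\section{Complete Supermartingale Certificates on General State Spaces}\label{sec:cert}

We now pass from decompositions to certificates. For a function $V\ge0$, write $PV(s)=\int V(u)\,P(s,\mathrm du)$ and $\xi V=\int V\,\mathrm d\xi$. The safety obligations are handled by a standard fact~\cite{Kushner67}, whose proof we include.

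\begin{lemma}[Safety]\label{lem:safety}
Let $X$ be a region and $\tau=\tau_{X^{\mathsf c}}$.
\begin{enumerate}
\item[(i)] If $V\colon S\to\Real_{\ge0}$ satisfies $PV\le V$ on $X$, then $\Expect_\xi[V(\Phi_\tau)\mathbf 1\{\tau<\infty\}]\le\xi V$ for every $\xi$.
\item[(ii)] The exit probability $e_X(s)=\Prob_s(\tau<\infty)$ satisfies $Pe_X=e_X$ on $X$ and $e_X=1$ outside $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:markov}, $\Expect_\xi[V(\Phi_{\min(n,\tau)})]$ is non-increasing in $n$. Hence $\Expect_\xi[V(\Phi_\tau)\mathbf 1\{\tau\le n\}]\le\xi V$, and (i) follows as $n\to\infty$. For (ii), use \eqref{eq:markov} and the fact that $\tau=1+\tau\circ\theta$ if $\Phi_0\in X$, while $\tau=0$ otherwise.
\end{proof}

Both proof rules of~\cite{AGIR26} ask for regions $I$ and $J_i\subseteq I\setminus A_i$, and functions $V_0,V_i,W_i\colon S\to\Real_{\ge0}$. With $C_i=I\setminus(B_i\cup J_i)$ as before, they require for $i=1,\dots,k$ that
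\begin{align}
&PV_0\le V_0\text{ on }I, && V_0\ge1\text{ outside }I,\label{eq:V0}\\
&PV_i\le V_i\text{ outside }A_i, && V_i\ge1\text{ on }A_i, && \textstyle\sup_{J_i}V_i<1,\label{eq:Vi}\\
&PW_i\le W_i\text{ on }C_i, && W_i>0\text{ on }C_i, && W_i=0\text{ on }I\setminus C_i.\label{eq:Wi}
\end{align}
They differ in their progress conditions, which come from~\cite{MS25} and~\cite{MMKK18} respectively.

\paragraph*{Proof Rule \#1.} In addition to \eqref{eq:V0}--\eqref{eq:Wi}, for each $i$ there is a function $U_i\colon S\to\Nat$ that vanishes on $I\setminus C_i$. For every $r\ge0$ it is bounded on $I\cap\{W_i\le r\}$, and there is $\eta_r>0$ with
\begin{equation}\label{eq:rule1}
P(s,\{U_i<U_i(s)\})\ge\eta_r\qquad\text{whenever }s\in C_i\text{ and }W_i(s)\le r.
\end{equation}

\paragraph*{Proof Rule \#2.} In addition to \eqref{eq:V0}--\eqref{eq:Wi}, for each $i$ there are functions $d_i\colon\Real_{\ge0}\to\Real_{>0}$ and $p_i\colon\Real_{\ge0}\to(0,1]$, both non-increasing on $\Real_{>0}$, with
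\begin{equation}\label{eq:rule2}
P(s,\{W_i\le r-d_i(r)\})\ge p_i(r)\qquad\text{whenever }s\in C_i\text{ and }W_i(s)=r.
\end{equation}

By the next lemma, it suffices to prove soundness for the first rule and completeness for the second.

\begin{lemma}[From Rule \#2 to Rule \#1]\label{lem:translate}
A certificate for Rule \#2 becomes one for Rule \#1 on setting $U_i=\lceil W_i/d_i(W_i)\rceil$ and $\eta_r=p_i(r)$.
\end{lemma}
\begin{proof}
The function $U$ vanishes where $W$ does. For $0\le x\le r$ we have $x/d(x)\le x/d(r)$. Hence $U\le\lceil r/d(r)\rceil$ on $\{W\le r\}$, and $U\le\lceil r/d(r)\rceil-1$ on $\{W\le r-d(r)\}$. By \eqref{eq:rule2}, $U$ therefore decreases from $s\in C$ with probability at least $p(W(s))$. This is at least $p(r)$ when $W(s)\le r$.
\end{proof}

\begin{theorem}[Both Proof Rules are Sound]\label{thm:rules-sound}
Every certificate for Rule \#1 or Rule \#2 satisfies $\Prob_\mu(L)\ge1-\mu V_0$.
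\end{theorem}
\begin{proof}
Consider Rule \#1. By Lemma~\ref{lem:safety}(i), condition \eqref{eq:V0} gives $\Prob_\mu(I^\omega)\ge1-\mu V_0$, and \eqref{eq:Vi} gives \eqref{eq:absorb}. By Theorem~\ref{thm:sound}, it remains to show that $C^\omega$ is null for each pair.

Fix $r>0$, let $X=C\cap\{W\le r\}$, and assume without loss of generality that $\eta_r\le1$. Induction on $n$, using \eqref{eq:rule1} and Lemma~\ref{lem:safety}(ii), gives $e_X\ge\eta_r^n$ on $\{U<n\}$. Since $U$ is bounded on $X$, Lemma~\ref{lem:escape} shows that $X^\omega$ is null. So almost every trajectory in $C^\omega$ leaves $X$, necessarily at a state where $W>r$. Lemma~\ref{lem:safety}(i) now gives $\Prob_s(C^\omega)\le W(s)/r$ for every $s$. Let $r\to\infty$.
\end{proof}

For completeness we need a function that decreases in expectation until $C$ is left. The expected exit time would do, but it may be infinite. We use a sum of discounted quantities instead.

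\begin{lemma}[A Series for Termination]\label{lem:series}
Let $C$ be a region such that $C^\omega$ is null. There are a function $W\colon S\to[0,\infty]$, positive exactly on $C$, and a non-increasing function $d\colon\Real_{\ge0}\to(0,1]$ such that $\Prob_\mu(\exists n:W(\Phi_n)=\infty)=0$ and
\begin{equation}\label{eq:drift}
PW\le W-2d(W)\qquad\text{on }C\cap\{W<\infty\}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\tau=\tau_{C^{\mathsf c}}$, and let $\nu$ be the distribution $\sum_{n\ge0}2^{-n-1}\Prob_\mu(\Phi_n\in\cdot\,)$. As $\tau$ is $\Prob_\nu$-almost surely finite, $\Expect_\nu[(1+a)^{-\tau}]\to1$ as $a\downarrow0$. So we can choose $1\ge a_0\ge a_1\ge\dots>0$ with $\Expect_\nu[(1+a_j)^{-\tau}]\ge1-2^{-j}$. Put
\[
u_j(s)=\Expect_s[(1+a_j)^{-\tau}],\qquad W=\sum_{j\ge0}(1-u_j),\qquad d(r)=\tfrac12a_{\lceil r\rceil}.
\]
Then $\nu W\le2$, so every $W(\Phi_n)$ is $\Prob_\mu$-almost surely finite. Outside $C$ we have $u_j=1$. From a state of $C$ we have $\tau=1+\tau\circ\theta$, so $u_j<1$ and $Pu_j=(1+a_j)u_j$ on $C$. Hence, at a state of $C$ where $m=\lceil W\rceil$ is finite,
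\[
PW=W-\sum_{j\ge0}a_ju_j\;\le\; W-a_m\sum_{j=0}^m u_j\;\le\; W-a_m(m+1-W)\;\le\; W-a_m.\qedhere
\]
\end{proof}

\begin{theorem}[Both Proof Rules are Complete]\label{thm:rules-complete}
For every $\varepsilon>0$, each of Rules \#1 and \#2 has a certificate with $\mu V_0\le1-\Prob_\mu(L)+\varepsilon$. If $\Prob_\mu(L)=1$, each has a certificate with $\mu V_0=0$.
\end{theorem}
\begin{proof}
We may assume $\varepsilon<1$. Take the decomposition of Theorem~\ref{thm:complete}, and apply Lemma~\ref{lem:series} to each $C_i$ to obtain $W_i$ and $d_i$. The region $N=\bigcup_i\{W_i=\infty\}$ is $\Prob_\mu$-almost surely never visited. Remove it from $I$ and from every $J_i$, and hence from every $C_i$, and reset every $W_i$ to $0$ on $N$. This preserves $\Prob_\mu(I^\omega)$ and \eqref{eq:absorb}, and can only lower $PW_i$. Thus $W_i$ is now real-valued and satisfies \eqref{eq:drift} and \eqref{eq:Wi}.

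Let $V_0=e_I$ and $V_i=e_{S\setminus A_i}$. Lemma~\ref{lem:safety}(ii) and \eqref{eq:absorb} give \eqref{eq:V0} and \eqref{eq:Vi}. Theorem~\ref{thm:complete} gives the claims about $\mu V_0=1-\Prob_\mu(I^\omega)$.

For \eqref{eq:rule2}, let $s\in C_i$, $r=W_i(s)$ and $q=P(s,\{W_i\le r-d_i(r)\})$. Since $W_i\ge0$,
\[
(1-q)(r-d_i(r))\le PW_i(s)\le r-2d_i(r).
\]
Hence $d_i(r)\le q(r-d_i(r))\le q(r+1)$, and we may take $p_i(r)=d_i(r)/(r+1)$. This is a certificate for Rule \#2, and Lemma~\ref{lem:translate} turns it into one for Rule \#1.
\end{proof}

\begin{example}[The Fair Gambler]
Give both moves in Example~\ref{ex:ruin} probability $1/2$. The walk then leaves $C=\Nat\setminus\{0\}$ almost surely, but in infinite expected time. The choice $a_j=\cosh(2^{-j})-1$ gives $u_j(s)=\exp(-2^{-j}s)$. The certificate $W(s)=\sum_{j\ge0}(1-\exp(-2^{-j}s))$ is finite everywhere and grows logarithmically.
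\end{example}

\section{Related Work}

Supermartingale certificates for $\omega$-regular properties were developed for almost-sure acceptance in~\cite{AGR24} and for quantitative acceptance in~\cite{AGR25,HMSZ25}. Kura and Unno~\cite{KU26} obtained completeness with distribution-valued certificates. They characterise acceptance by the absence of infinitely many visits to $A$ before $B$, which is the role of the event $D$ in Theorem~\ref{thm:sound}. The decomposition, the regions $J_i$ and the two proof rules are due to~\cite{AGIR26}, and the use of level sets of $\Prob_s(L)$ as invariants is due to~\cite{AGR25}. Lemmas~\ref{lem:restart}, \ref{lem:escape} and~\ref{lem:safety} are standard. Our contribution in Section~\ref{sec:decomp} is the derivation of the whole theorem from the first two of them, with an explicit decomposition that does not depend on $\mu$.

For termination, the sublevel-set argument in Theorem~\ref{thm:rules-sound} follows~\cite{MMKK18,MS25}. Majumdar and Sathiyanarayana~\cite{MS25} relate the two termination rules and prove both complete on countable spaces. They also treat nondeterminism and definability in arithmetic, which the theorems considered here do not involve. The idea of summing bounded supermartingales goes back to Mertens, Samuel-Cahn and Zamir~\cite{MSZ78}. In~\cite{MS25} the summands are probabilities of reaching the tails of an enumeration of the states. The discounted summands of Lemma~\ref{lem:series} need no enumeration, and their sum carries its own progress condition. Value functions with a single discount factor are used as certificates in~\cite{ACGMR26}, under uniform bounds on expected hitting times or visit counts. Drift conditions of the form \eqref{eq:drift} are those of the antitone ranking functions of Kenyon-Roberts and Ong~\cite{KO21}. The passage from a constant drift to a progress condition appears in \cite[Lemma F.2 of the arXiv version]{MMKK18}.

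Complete certificates beyond countable spaces have appeared since~\cite{AGIR26}, and we claim no priority for that step. Labbadi et al.~\cite{LMSS26} give a complete rule for almost-sure reachability in discrete-event systems with uncountable state spaces, using petite sets and Egorov's theorem. Kordabad et al.~\cite{KMMS26} give sound and complete certificates for Borel Streett pairs. These keep the invariant, absorbing regions and safety certificates of~\cite{AGIR26}, and substitute other reachability certificates. Theorem~\ref{thm:rules-complete} shows that the two original rules are already complete on every measurable space.

\section{Conclusion}

The absorbing-region decomposition follows from two elementary facts: a suffix-closed event can be bounded by restarting the chain, and a region that is left with uniformly positive probability is left almost surely. One series of discounted exit probabilities then supplies the termination certificates for both proof rules. As in~\cite{AGIR26}, completeness here means that certificates exist as functions on the state space. We have not addressed when they can be found in a class suited to automated synthesis.

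\end{document}
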